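# Periodic BPS Towers at Type III and Type IV Limits of Type IIB Calabi–Yau Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monnee, Weigand and Wiesner have argued that the lightest D3-brane towers at type III and type IV complex structure limits of a Calabi–Yau threefold $V$ have a constant BPS index, fixed by $\chi(V)$. This fails on the full lattice of light charges, and we derive the statement that replaces it. We consider type III loci of maximal depth through a point of maximal unipotent monodromy, with any number of moduli. If the Gopakumar–Vafa invariants of the light charges are integers and do not grow exponentially, we prove that they are periodic in the Kaluza–Klein charge, involve finitely many gauge charges, and obey the six-dimensional Green–Schwarz equations. The Euler characteristic fixes the genus-one index on a finite-index sublattice of the Kaluza–Klein charges. The growth condition holds automatically if only conifold divisors cross the locus. The proof uses periods and the arithmetic of modular forms. It assumes no mirror manifold, elliptic fibration or higher-dimensional parent theory.

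## 1 Introduction

The Emergent String Conjecture [2] predicts that type III and type IV limits in the vector multiplet moduli space of Type IIB string theory decompactify to six and five dimensions. Asymptotic Hodge theory reproduces the expected mass scales [3, 4]. The degeneracies of the light states are harder to obtain.

Monnee, Weigand and Wiesner [1] addressed this through the geometry of the degeneration. They associate a shrinking three-torus with every integral charge of lowest weight, so that the index is constant along each tower. They then fix its value by reducing a five-dimensional parent theory on a circle, and find $\Omega_{\rm BPS}(n\Gamma)=-\chi(V)$ for all $n>0$.

More is known when $V$ has a torus-fibred mirror. The fibre invariants can then be periodic rather than constant, and they assemble into Eisenstein series [6, 7, 8]. Anomaly cancellation can be derived from modularity [9]. Rudelius [5] proposed periodicity as a general feature of six-dimensional limits and checked it to degree ten for complete intersections. These results start from a fibration or from examples. Here we work directly with the periods of $V$.

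Our main arithmetic input is the unbounded denominators theorem of Calegari, Dimitrov and Tang [12]. We also use the standard congruences that express integrality of instanton numbers [11]. Periodic instanton numbers of a particular weight-four modular form were noticed in [10].

### Summary of Results

The light charges at a type III locus consist of two Kaluza–Klein (KK) charges and a gauge charge $\lambda$. Let $T+1$ be the codimension of the locus. The precise hypotheses are given in Section 2.

> **Type III limits (Theorem 1).** Integral light invariants either grow exponentially or are periodic. In the second case:
>
> - only finitely many gauge charges $\lambda$ occur, and they satisfy the Green–Schwarz equations;
> - on a finite-index sublattice of the pure KK charges, the genus-zero index equals the coefficient $\nu_0$ of $\zeta(3)$ in the prepotential;
> - on this sublattice $n^0+12\,n^1=\chi(V)+12(T+3)$.
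>
> Exponential growth is impossible if only conifold divisors cross the locus (Proposition 3).

> **Type IV limits (Sections 4.2 and 4.3).** At each type IV end of such a locus, $\Omega_{\rm BPS}(n\Gamma)$ is periodic in $n$. It need not be constant. For the mirror of the bicubic, where $\chi(V)=162$, it is $189,189,162,189,189,162,\dots$

The invariants of the bicubic have long been known [22]. The new result is the general theorem.

One sign differs from [1]. With the factor $(-1)^{\dim\mathcal M}$ in the definition of the index, a D0-brane on a mirror $\hat V$ has index $-\chi(\hat V)=+\chi(V)$. We use this sign throughout.

### Structure of the Paper

Section 2 defines the indices and states the theorem. Section 3 extracts modular objects from the degeneration and proves the geometric criterion. Section 4 proves the theorem, treats the type IV limits and works out the example. Appendix A contains the arithmetic lemma.

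## 2 Periods and Light Charges at a Type III Locus

### 2.1 BPS indices from periods

Consider a smooth projective family of Calabi–Yau threefolds over a quasi-projective base $S$, with bijective Kodaira–Spencer map, and put $h=h^{2,1}(V)$. Let $\bar S$ be a smooth projective compactification with simple normal crossing boundary. Orbifolds are allowed, and local statements then refer to charts. We write $Z_\Gamma=\int_\Gamma\Omega$.

Let $p=D_1\cap\dots\cap D_h$ be a point of maximal unipotent monodromy [13], with monodromy logarithms $N_i$. It comes with an integral basis $\Gamma_0,\dots,\Gamma_h$ of a Lagrangian subspace $\mathcal L$. The special coordinates are $t^i=Z_{\Gamma_i}/Z_{\Gamma_0}$, and the $q_i=e^{2\pi it^i}$ are local coordinates at $p$. We normalise $\Omega_0$ by $Z_{\Gamma_0}=1$. The prepotential is

$$
\mathcal F=\tfrac16\kappa(t,t,t)+Q(t)+\frac1{(2\pi i)^3}\Big[\frac{\nu_0}{2}\zeta(3)+\sum_{\beta\in\mathbb N^h\setminus0}n^0_\beta\,{\rm Li}_3(q^\beta)\Big].\tag{2.1}
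$$

Here $\kappa$ is rational, $Q$ is a real polynomial of degree at most two, and $\nu_0$ is real. The genus-one free energy has the expansion

$$
\Psi:=e^{-12F_1}={\rm const}\cdot e^{\pi i\,c_2(t)}\prod_\beta(1-q^\beta)^{n^0_\beta+12n^1_\beta},\tag{2.2}
$$

with $c_2$ a rational linear form. We use only one property of $F_1$, the standard solution of the holomorphic anomaly equation [15, 16]. It says that a power of

$$
\Psi\;\Omega_0^{\otimes(6h+18+\chi(V)/2)}\otimes(dt^1\wedge\dots\wedge dt^h)^{\otimes(-6)}\tag{2.3}
$$

is an algebraic section with neither zeros nor poles on $S$.

We call the nonzero $\beta\in\mathbb N^h$ *effective*, and set $n^g_\beta=0$ for all other classes. Define

$$
\nu(\beta)=n^0_\beta+n^0_{-\beta}\quad(\beta\neq0),\qquad \nu(0)=\nu_0 .
$$

By the Gopakumar–Vafa dictionary [14], $\nu(\beta)$ is the index $\Omega_{\rm BPS}$ of the nonzero charges $m\Gamma_0+\Gamma_\beta$, where $\Gamma_\beta=\sum_i\beta_i\Gamma_i$. We take this as the definition of the index near $p$.

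### 2.2 The type III locus

Let $B$ be the open stratum of $D_1\cap\dots\cap D_{T+1}$ adjacent to $p$. The index $a$ runs from $1$ to $T+1$, and $\sigma$ is the open cone spanned by the $N_a$. We assume that $B$ is of type III, so $N^3=0\ne N^2$ for $N\in\sigma$. The weight filtration $W$ does not depend on $N\in\sigma$ [17].

Let $\Lambda=\{\beta:\beta_a=0\text{ for all }a\}$ be the lattice of *light* classes. Its rank is $r+1=h-T-1=\dim B$. We write $u$ for the corresponding special coordinates.

Every $N_a$ annihilates $W_2$. We say that $B$ has **maximal depth** if $W_2$ is spanned by $\Gamma_0$ and the $\Gamma_\beta$ with $\beta\in\Lambda$. Equivalently, $B$ is a stratum of type ${\rm III}_r$ and dimension $r+1$. This is automatic for $h=2$. In six-dimensional language it means that all tensor moduli are sent to infinity. We assume it from now on.

The space $W_1={\rm im}\,N^2$ has rank two. It is spanned by $\Gamma_0$ and $\Gamma_f$ for a primitive $f\in\Lambda$. Since it is independent of $N$,

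$$
\kappa(\partial_a,\partial_b,\cdot)=\eta_{ab}\,f .
$$

The period $\tau=f\cdot u$ is never real, so we may choose $f$ effective. For $J$ in the open monodromy cone at $p$, the form $\kappa(J,\cdot,\cdot)$ has signature $(1,h-1)$ by the Hodge–Riemann relations. Hence $\eta$ is non-degenerate, of signature $(1,T)$.

Complete $f$ to a basis of $\Lambda$, and write $\beta=(k,\lambda)$ with $\beta\cdot u=k\tau+\lambda\cdot z$ and $z\in\mathbb C^r$. Shift the $t^a$ by rational linear functions of $u$ to remove the terms $t^a\tau u$ from the cubic. Dropping the instantons that are not light, and the polynomial $Q$, we obtain

$$
\begin{aligned}
\mathcal F_{\lim}&=\tfrac12\tau\,t\cdot t-\tfrac12\,t\cdot b(z,z)+\mathcal F_0(\tau,z),\\
\mathcal F_0&=\tfrac16\kappa_0(\tau,z)+\frac1{(2\pi i)^3}\Big[\frac{\nu_0}2\zeta(3)+\sum_{\beta\in\Lambda}n^0_\beta\,{\rm Li}_3(q^\beta)\Big].
\end{aligned}\tag{2.4}
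$$

From here on $t=(t^a)$, and products of such vectors use $\eta$. The $b^a$ are rational quadratic forms and $\kappa_0$ is a rational cubic form. Similarly, $\Psi_{\lim}$ denotes (2.2) with the product restricted to $\Lambda$.

### 2.3 Statement of the theorem

We say that light invariants $n_\beta$ satisfy condition **(G)** if $|n_\beta|\le C_\epsilon e^{\epsilon|\beta|}$ for every $\epsilon>0$. This is much weaker than the KK-type degeneracy required in [1]. It holds exactly when the instanton sum is holomorphic on the whole tube $\{{\rm Im}\,u>0\}$, where no effective light charge is massless.

At genus one we define

$$
e(\beta)=\nu(\beta)+12\,(n^1_\beta+n^1_{-\beta})\quad(\beta\ne0),\qquad e(0)=\chi(V)+12(T+3).
$$

**Theorem 1.** *Let $B$ be a type III stratum of maximal depth through $p$. Suppose that the light $n^0_\beta$ are integers and satisfy (G). Then there is an integer $P\geq1$ with the following properties.*

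*(a) $\nu(\beta+Pf)=\nu(\beta)$ for all $\beta\in\Lambda$, including $\beta=0$.*

*(b) $\nu(k,\lambda)=0$ for all $\lambda$ outside a finite set.*

*(c) The quartic anomaly equation holds:*

$$
b(z,z)\cdot b(z,z)=\frac1{6P}\sum_{\beta\in\Lambda/\mathbb ZPf}\nu(\beta)\,(\lambda\cdot z)^4 .\tag{2.5}
$$

*If the light $n^1_\beta$ are also integers satisfying (G), then (a) and (b) hold for $e$ with the same $P$, and*

$$
c_{2,a}\,b^a(z,z)=\frac1P\sum_{\beta\in\Lambda/\mathbb ZPf}e(\beta)\,(\lambda\cdot z)^2 .\tag{2.6}
$$

Applying (a) at $\beta=0$ gives, for every positive multiple $k$ of $P$,

$$
n^0_{kf}=\nu_0,\qquad \nu_0+12\,n^1_{kf}=\chi(V)+12(T+3).\tag{2.7}
$$

In particular, $\nu_0$ is an integer congruent to $\chi(V)$ modulo 12. It equals $\chi(V)$ precisely when $n^1_{Pf}=T+3$, which is the value in F-theory on a rational base with $T$ tensor multiplets.

For a spectrum of period one and $c_{2,a}=-12a_a$, equations (2.5) and (2.6) are the usual abelian Green–Schwarz conditions [21].

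## 3 Modularity from the Degeneration

### 3.1 The elliptic curve and its torsion sections

Let $\mathbb T\to B$ be the torus bundle of nonzero normal vectors to the $D_a$. The limiting mixed Hodge structures form an admissible variation on $\mathbb T$ [17, 18], which near $p$ is described by (2.4). Admissibility has two consequences that we need.

- The Hodge bundles and the connection are algebraic.
- On an algebraic curve in $\mathbb T$, make the monodromy at a puncture unipotent by a base change. The Hodge filtration then extends across the puncture, compatibly with $W$, and the connection has at most a logarithmic pole.

The Yukawa cubic $Y=d^3\mathcal F_{\lim}$ is therefore an algebraic tensor on $\mathbb T$, with values in $(F^3)^{-2}$. The vertical fields $\partial_a$ are globally defined and act as the $N_a$.

The subvariation $W_2$ descends to $B$. It consists of the elliptic curve $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with the $r$ points $z^i$. Pass to a connected finite étale cover $B'\to B$ on which $E$ has a level-three structure and the finite monodromy on ${\rm Gr}_2$ is trivial. We obtain a period map

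$$
\phi:B'\to\mathcal A=(\Gamma(3)\ltimes\mathbb Z^{2r})\backslash(\mathbb H\times\mathbb C^r).
$$

It is algebraic, by Borel's theorem and because admissible normal functions of a family of elliptic curves are algebraic sections [19]. By maximal depth, $(\tau,z)$ are local coordinates on $B$ near $p$. So $\phi$ is generically finite, of some degree $d$.

Projection to ${\rm Gr}_5$ identifies $F^3$ with the Hodge bundle of $E$, and $\Omega_0$ with the one-form of periods $(1,\tau)$. This assigns modular weights: $Y$ has weight $-2$ and $\partial_\tau$ has weight $2$.

Let $A\subset\mathbb R^r$ be the non-empty open set of $v$ for which $(\tau,v\tau)$ lies in the tube. For $v\in A$, the functional

$$
\ell_v(k,\lambda)=k+\lambda\cdot v
$$

is positive on effective light classes, and only finitely many of them have $\ell_v$ below a given bound.

Fix a rational $v\in A$ with denominator $M$. The equation $z=v\tau$ defines a modular curve $X_v\subset\mathcal A$. Its group contains $\Gamma^1(M)\cap\Gamma(3)$, where $\Gamma^1(M)$ is the transpose of $\Gamma_1(M)$.

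Let $X'_v$ be the component of $\phi^{-1}(X_v)$ containing the branch ${\rm Im}\,\tau\gg0$ near $p$. The map $\phi$ is étale along this branch, and no point of $\mathcal A$ has more than $d$ étale preimages. Hence

$$
\deg(X'_v\to X_v)\le d\qquad\text{for every rational }v\in A.\tag{3.1}
$$

It is important that $d$ does not depend on $v$.

### 3.2 Three modular objects

For $m\in\frac1M\mathbb Z$ define the finite sums

$$
s_v(m)=\sum_{\ell_v(\beta)=m}\nu(\beta),\qquad \epsilon_v(m)=\sum_{\ell_v(\beta)=m}e(\beta).
$$

Both are even in $m$, with $s_v(0)=\nu_0$ and $\epsilon_v(0)=e(0)$. Put $q=e^{2\pi i\tau}$, $y={\rm Im}\,\tau$ and

$$
\xi=\partial_\tau+v^i\partial_{z^i}+\tfrac12b^a(v,v)\,\partial_a,\qquad a_v=\kappa_0(1,v)-\tfrac34\,b(v,v)\cdot b(v,v).
$$

Along $z=v\tau$ we consider

$$
C_v=Y(\xi,\xi,\xi)=a_v+\sum_{m>0}s_v(m)\frac{m^3q^m}{1-q^m},\tag{3.2}
$$

$$
G_v=\frac{\xi\log\Psi_{\lim}}{2\pi i}=\tfrac12c_2(\xi)-\sum_{m>0}\epsilon_v(m)\frac{m\,q^m}{1-q^m},\tag{3.3}
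$$

$$
\Phi_v=\frac{a_v}3y^2+\frac1{8\pi^3y}\Big[\frac{\nu_0}2\zeta(3)+\sum_{m>0}s_v(m)\,{\rm Re}\big({\rm Li}_3(q^m)+2\pi my\,{\rm Li}_2(q^m)\big)\Big].\tag{3.4}
$$

**Proposition 2.** *If the $n^0_\beta$ satisfy (G), then $C_v$ is a holomorphic modular form of weight four and $\Phi_v$ is modular invariant. If the $n^1_\beta$ also satisfy (G), then $G_v-\frac{e(0)}{24}E_2$ is a holomorphic modular form of weight two. In each case the group has index at most $24d$ in $\Gamma^1(M)$.*

*Proof.* We first show that each object is a branch of a single-valued object on a Zariski open subset of $X'_v$.

*The Yukawa coupling.* Lift an open subset of $X'_v$ to an algebraic curve in $\mathbb T$. Let $\xi'$ be its tangent vector, normalised by $d\tau(\xi')=1$. By (2.4), $Y(\xi',\partial_a,\partial_b)=\eta_{ab}$ and $Y(\xi,\xi,\partial_a)=0$. Therefore

$$
\xi=\xi'-\tfrac12\,\eta^{ab}\,Y(\xi',\xi',\partial_b)\,\partial_a .
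$$

So $\xi$ is algebraic of weight two, and $C_v$ is algebraic of weight $3\cdot2-2=4$.

At a point over a cusp, with local parameter $x$, the vector $\xi'$ is a unit times $x\partial_x$ in the canonical frame of the Hodge bundle. By admissibility, $Y$ is regular on $x\partial_x$ and the $\partial_a$. Hence the coefficients of $\xi$ in this frame, and $C_v$ itself, are regular over the cusps.

*The genus-one term.* Take the leading coefficient of (2.3) along $B$. The vertical volume form $\bigwedge_a dt^a$ is globally defined, and $d\tau\wedge dz^1\wedge\dots\wedge dz^r$ transforms like $\Omega_0^{r+2}$. So $\Psi_{\lim}$ has weight

$$
w=6h+18+\tfrac12\chi(V)-6(r+2)=\tfrac12e(0),
$$

where we used $h=T+r+2$.

Let $\Delta$ be the modular discriminant. A power of $R=\Psi_{\lim}^{12}/\Delta^w$ is then a rational function on $\mathbb T$, homogeneous along the fibres. It follows that

$$
\frac{\xi\log R}{24\pi i}=G_v-\frac{e(0)}{24}E_2
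$$

is algebraic of weight two. It is regular over the cusps, because $x\partial_x\log R$ is regular and $\partial_a\log R$ is constant.

*The Kähler potential.* Up to a constant factor, $i\langle\Omega_0,\bar\Omega_0\rangle$ equals

$$
\mathcal K={\rm Im}\,\mathcal F_{\lim}-\sum_i{\rm Im}\,t^i\;{\rm Re}\,\partial_i\mathcal F_{\lim},
$$

where the sum runs over all special coordinates. The polynomial $Q$ does not contribute. Since $y$ is the squared norm of $\Omega_0$ in the Hodge bundle of $E$, the ratio $\mathcal K/y$ is single-valued on $\mathbb T$.

Substituting $z=v\tau$ and $t=t'+\frac12b(v,v)\tau$ gives

$$
\mathcal K/y={\rm Im}\,t'\cdot{\rm Im}\,t'+\Phi_v .
$$

Thus $\Phi_v$ is the unique critical value of $\mathcal K/y$ on a fibre of $\mathbb T$. It is therefore single-valued on $X_v'$.

*Conclusion.* By (G), the three series converge on all of $\mathbb H$. Outside a discrete set, each of them and all its translates under $\Gamma^1(M)\cap\Gamma(3)$ are branches of one object on $X'_v$. By (3.1) there are at most $d$ distinct translates. Finally, $\Gamma(3)$ has index 24 in $SL_2(\mathbb Z)$. ∎

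### 3.3 A geometric criterion for (G)

We call a boundary divisor $D'$ a *conifold divisor* if it has three properties:

- its monodromy is a nontrivial power of the Picard–Lefschetz transformation of a class $\delta$;
- $Z_\delta$ vanishes on $D'$;
- at a general point of $D'$, the periods over $\delta^\perp$ define an immersion into projective space.

This is the usual local structure in the versal deformation of a nodal threefold. Let $B^+$ be the part of the closure of $B$ on which $j(E)$ is finite.

**Proposition 3.** *Suppose that every boundary divisor meeting $B^+$, other than the $D_a$, is a conifold divisor. Then the light $n^0_\beta$ and $n^1_\beta$ satisfy (G).*

*Proof.* The space ${\rm Gr}_3$ is spanned by the classes with periods $t^a$ and $\partial_a\mathcal F$. By (2.4), the $N_a$ identify it with $W_1^{\oplus(T+1)}$. In particular $\bigcap_a\ker N_a=W_2$.

Fix $x\in B^+$ and continue $\mathcal L$ to a neighbourhood of $x$. The monodromy of a conifold divisor through $x$ commutes with the $N_a$. Hence $N_a\delta=0$, so $\delta\in W_2\subset\mathcal L$. It follows that $(q_a,\tau,z)$ are holomorphic near $x$.

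We claim that their Jacobian does not vanish. At $x$ we have $F^2\cap W_2=0$. Moreover $\mathcal L/W_2$ corresponds to $(\mathbb Q\Gamma_0)^{T+1}\subset W_1^{\oplus(T+1)}$, and the real class $\Gamma_0$ does not lie in $F^1W_1$. So $F^2\cap\mathcal L=0$, and $F^2$ pairs perfectly with $\mathcal L$ near $x$.

The Jacobian is therefore nonzero on $S$ by local Torelli. It is nonzero at general points of conifold divisors by the immersion property. Along $D_a$, its order is that of the determinant of the logarithmic period differential $T_{\bar S}(-\log)\to{\rm Hom}(F^3,F^2/F^3)$. This order is zero, as one sees near $p$. A holomorphic function cannot vanish only in codimension two, which proves the claim.

So $\phi$ extends to an étale map on the corresponding cover of $B^+$. The extension is proper, because $j$ extends to a morphism from the closure of $B$ to $\mathbb P^1$. It is thus a covering of $\mathcal A$, and $(\tau,z)$ parametrise its universal cover.

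The preimage of $B^+\setminus B$ in $\mathbb H\times\mathbb C^r$ is a union of hyperplanes $Z_\delta=0$ with real coefficients. If one of them met the tube, rescaling ${\rm Im}\,u$ would give points of it arbitrarily close to $p$. Such points lie in $B$, a contradiction.

Hence $d^3\mathcal F_0$ and $d\log\Psi_{\lim}$ are holomorphic on the tube. Their power series converge on the unit polydisc, and Möbius inversion gives (G). ∎

## 4 BPS Indices of the Kaluza–Klein Towers

### 4.1 Type III

We now prove Theorem 1. We need two published results.

- **Unbounded denominators [12].** A holomorphic modular form for a finite-index subgroup of $SL_2(\mathbb Z)$, with integer Fourier coefficients, is modular for a congruence subgroup.
- **Wohlfahrt's theorem [20].** Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A congruence subgroup containing $-1$ and all conjugates of $U^L$ contains $\Gamma(L)$.

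**Step 1: a period independent of $v$.** Put $P=(24d)!$ and

$$
g(\tau)=M^3C_v(M\tau)=M^3a_v+\sum_{j\ge1}s_v(j/M)\frac{j^3q^j}{1-q^j}.
$$

The rescaling of $\tau$ conjugates $\Gamma^1(M)$ to $\Gamma_1(M)$. By Proposition 2, $g$ is modular for a subgroup of index at most $24d$ in $\Gamma_1(M)$. Its coefficients have bounded denominators, so its stabiliser in $SL_2(\mathbb Z)$ is a congruence subgroup.

Every conjugate of $U^M$ lies in $\Gamma_1(M)$, so its $P$-th power stabilises $g$. The stabiliser also contains $-1$ and $U$. Wohlfahrt's theorem gives $g\in M_4(\Gamma_1(MP))$.

By Lemma A of the appendix, $s_v$ agrees for $m>0$ with an even $P$-periodic function $\tilde s_v$ on $\frac1M\mathbb Z$. The lemma also gives, with $B_k$ the Bernoulli polynomials,

$$
a_v=-\frac{P^3}8\sum_{0<m\le P}s_v(m)\,B_4(m/P).\tag{4.1}
$$

The same argument applies to $M\big(G_v-\frac{e(0)}{24}E_2\big)(M\tau)$. Its Lambert coefficients are $e(0)\mathbf 1_{\mathbb Z}(m)-\epsilon_v(m)$, with $m=j/M$. In weight two, Lemma A adds that their periodic extension vanishes at $m=0$. Since $\epsilon_v$ is even and $\epsilon_v(0)=e(0)$, it follows that $\epsilon_v$ is $P$-periodic on all of $\frac1M\mathbb Z$. The constant term formula of the lemma also holds for $E_2$, so

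$$
\tfrac12c_2(\xi)=\frac P4\sum_{0<m\le P}\epsilon_v(m)\,B_2(m/P).\tag{4.2}
$$

**Step 2: the value at zero.** We show that $\tilde s_v(0)=\nu_0$. Define

$$
\hat s(l)=\frac1P\sum_{m\bmod P}\tilde s_v(m)\,e^{-2\pi iml/P},\qquad
\mathcal E=\frac1{16\pi^4}\sum_{(n,l)\in\mathbb Z^2\setminus0}\frac{\hat s(l)\,y^2}{|n\tau+l/P|^4}.
$$

The series $\mathcal E$ converges absolutely. It is invariant under a finite-index subgroup, because $\hat s$ is periodic.

For $n\neq0$, apply Poisson summation in $l$, using

$$
\int_{\mathbb R}\frac{e^{-2\pi imx}\,dx}{(x^2+\rho^2)^2}=\frac{\pi}{2\rho^3}\,(1+2\pi|m|\rho)\,e^{-2\pi|m|\rho}.
$$

The result is (3.4), with $\nu_0$ replaced by $\tilde s_v(0)$ and with some coefficient in front of $y^2$. Thus

$$
\Phi_v-\mathcal E={\rm const}\cdot y^2+\frac{(\nu_0-\tilde s_v(0))\,\zeta(3)}{16\pi^3y}.
$$

By Proposition 2, this function of $y$ alone is invariant under a finite-index subgroup. Such a subgroup contains a matrix with nonzero lower-left entry, which forces the function to be constant. So both terms vanish, and $s_v=\tilde s_v$ is $P$-periodic on all of $\frac1M\mathbb Z$.

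**Step 3: separating the charges.** Fix $\beta\in\Lambda$ and a closed ball $K\subset A$. Consider the classes $\beta'$ with $\nu(\beta')\ne0$ that satisfy $|\ell_v(\beta')|\le|\ell_v(\beta)|+P$ for some $v\in K$. There are finitely many of them. Add $\beta$ and $\beta+Pf$ to this set.

The functional $\ell_v$ is injective on the resulting set for all $v$ outside finitely many hyperplanes. For such a rational $v\in K$,

$$
\nu(\beta)=s_v(\ell_v(\beta))=s_v(\ell_v(\beta)+P)=\nu(\beta+Pf).
$$

This proves (a).

For all but finitely many $\lambda$, the function $\lambda\cdot v$ varies by more than $P+1$ on $K$. There are then $P$ consecutive values of $k$ for which $\ell_v(k,\lambda)$ vanishes somewhere on $K$. For these, neither $(k,\lambda)$ nor its negative is effective, so $\nu(k,\lambda)=0$. Periodicity now proves (b). The same arguments apply to $e$.

**Step 4: the anomaly equations.** Choose an open subset of $A$ on which $\lambda\cdot v\notin\mathbb Z$ for each of the finitely many nonzero $\lambda$ that occur. Shrink it so that the contributing classes with $0<\ell_v(\beta)\le P$ form a fixed set of representatives modulo $Pf$. Then (4.1) and (4.2) are polynomial identities in $v$.

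The quartic terms of (4.1) give

$$
\tfrac34\,b(v,v)\cdot b(v,v)=\frac1{8P}\sum_\beta\nu(\beta)(\lambda\cdot v)^4,
$$

which is (2.5). The quadratic terms of (4.2) give (2.6). This completes the proof of Theorem 1. ∎

### 4.2 Type IV

Let $\Gamma=m\Gamma_0+k\Gamma_f$ be primitive, and follow one of the curves $X'_v$ to the cusp $\tau=-m/k$. The monodromy logarithm $N'$ at this cusp acts non-trivially on $W_1={\rm im}\,N^2$, with image $\mathbb Q\Gamma$. Hence $N'N^2\neq0$. The cusp is therefore a type IV limit, and $\Gamma$ spans its lowest weight space.

To transport the indices along $B$ we use the same physical input as [1], namely that there is no wall-crossing among the light states. The charges in $W_2$ are mutually local, and all other charges are parametrically heavier. Theorem 1 then gives

$$
\Omega_{\rm BPS}(n\Gamma)=\nu(nkf).\tag{4.3}
$$

This is periodic in $n$, and it equals $\nu_0$ whenever $P$ divides $nk$.

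### 4.3 The mirror of the bicubic

Let $V$ be the mirror of the $(3,3)$ hypersurface in $\mathbb P^2\times\mathbb P^2$ [22]. It has $h=2$ and $\chi(V)=162$. In the standard integral basis, the cubic part of the prepotential is $\frac32t_1t_2(t_1+t_2)$. The fundamental period is

$$
\sum_{m,n\ge0}\frac{(3m+3n)!}{m!^3\,n!^3}\,x_1^mx_2^n .
$$

The divisor $x_2=0$ is of type III, with $T=r=0$, $\tau=t_1$ and $\eta=3$.

Put $\theta_i=x_i\partial_{x_i}$ and $\theta=\theta_1+\theta_2$. The periods are annihilated by

$$
\theta_1^2-\theta_1\theta_2+\theta_2^2-3(x_1+x_2)(3\theta+1)(3\theta+2).
$$

Set $\alpha=27x_1$. On $x_2=0$ we have $Y_{222}=0$, and the symbol of this operator gives

$$
(1-\alpha)Y_{112}=(1+2\alpha)Y_{122},\qquad(1-\alpha)(Y_{111}+Y_{122})=(1+2\alpha)Y_{112}.
$$

Let $\varpi={}_2F_1(\frac13,\frac23;1;\alpha)$ and $\rho=\theta_1\log q$. The Wronskian of the hypergeometric equation gives $\rho^{-1}=(1-\alpha)\varpi^2$. From $\eta=3$ we get $Y_{122}=3\rho$. The coupling (3.2) is therefore

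$$
C=\rho^{-3}\Big(Y_{111}-\frac34\frac{Y_{112}^2}{Y_{122}}\Big)=-\frac94(1-4\alpha)\,\varpi^4 .
$$

The classical identities $E_4(\tau)=(1+8\alpha)\varpi^4$ and $E_4(3\tau)=(1-\frac89\alpha)\varpi^4$ [23] turn this into

$$
C=\frac{189\,E_4(\tau)-729\,E_4(3\tau)}{240}.
$$

Reading off the Lambert coefficients,

$$
\nu(kf)=\begin{cases}189,&3\nmid k,\\162,&3\mid k.\end{cases}\tag{4.4}
$$

On the mirror, the number 189 counts isolated lines in the fibres. So the definition of the index through brane moduli spaces, used in [1], gives the same value.

The two generators $\Gamma_0$ and $\Gamma_f$ of $W_1$ thus have different indices, 162 and 189. The point $\alpha=1$ is the cusp $\tau=0$. By (4.3) it is a type IV limit whose primitive lightest charge has indices $189,189,162,\dots$. This cusp was identified in [7] with a non-commutative resolution.

No choice of sign makes these numbers constant. Three-tori of index $\chi(V)$ may still exist, but they cannot account for all charges of lowest weight. The assumption that fails in [1] is that the circle reduction carries no discrete holonomy.

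## 5 Discussion and Conclusions

For the type III loci considered here, the constant index of [1] has to be replaced by a periodic one. Once exponential growth is excluded, periodicity follows from the periods and integrality alone. So do the finiteness of the set of gauge charges and the anomaly equations (2.5) and (2.6). In particular, the light indices cannot grow like a positive power of the charge or like $e^{c\sqrt k}$. The Euler characteristic enters through the modular weight of $F_1$, and it constrains the indices on a sublattice through (2.7).

Several points remain open.

- We have derived (G) from geometry only under the hypothesis of Proposition 3. Without it, Theorem 1 leaves exponential growth as the only alternative.
- Integrality of the light invariants is assumed, as their meaning as BPS indices requires.
- We have shown $\nu_0\equiv\chi(V)$ modulo 12, but not equality in general.
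- The results do not cover type III strata that are not of maximal depth, or type IV limits that are not adjacent to a stratum of maximal depth.

## Appendix A: Modular Forms with Integral Lambert Coefficients

**Lemma A.** *Let $k\in\{2,4\}$, and let*

$$
g=a_0+\sum_{j\ge1}n(j)\frac{j^{k-1}q^j}{1-q^j}\in M_k(\Gamma_1(L)),
$$

*with $a_0\in\mathbb Q$ and $n(j)\in\mathbb Z$. Then $n$ extends to an even $L$-periodic function on $\mathbb Z$, and*

$$
a_0=-\frac{L^{k-1}}{2k}\sum_{j=1}^Ln(j)\,B_k(j/L).
$$

*If $k=2$, the extension satisfies $n(0)=0$.*

*Proof.* We use standard facts on Hecke operators [24]. Let $\mathcal M$ be the lattice of forms with integer Fourier coefficients. After multiplying $g$ by an integer, we may assume that $g$ and all its images under the diamond operators lie in $\mathcal M$.

For $m\geq1$ the Fourier coefficients of $g$ are $a_m=\sum_{j\mid m}n(j)j^{k-1}$. Hence $a_{pm}\equiv a_m$ modulo $p^{k-1}$ for every prime $p$. For $p\nmid L$, the formula for the Hecke operator $T_p$ on Fourier coefficients then gives

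$$
p^{1-k}(T_pg-g)\in\mathcal M .
$$

Decompose $g=g_{\rm cusp}+\sum g_{\psi,\varphi}$. Here $\psi$ and $\varphi$ are primitive Dirichlet characters with $\psi\varphi(-1)=1$. The component $g_{\psi,\varphi}$ is a combination of rescalings $\tau\mapsto l\tau$ of the Eisenstein series with coefficients $\sum_{j\mid m}\psi(m/j)\varphi(j)j^{k-1}$. The product of $l$ and the two conductors divides $L$. The operator $T_p$ acts on this component by $\psi(p)+\varphi(p)p^{k-1}$. Therefore

$$
p^{1-k}(T_pg-g)=\sum\varphi(p)\,g_{\psi,\varphi}+p^{1-k}\Big[(T_p-1)g_{\rm cusp}+\sum(\psi(p)-1)\,g_{\psi,\varphi}\Big].
$$

Let $p\to\infty$ within one residue class modulo $L$. The first sum is constant. The second term tends to zero, because Deligne's bound gives $\|T_p\|\le2p^{(k-1)/2}$ on cusp forms. Since $\mathcal M$ is discrete, the bracket vanishes for all large $p$.

By Dirichlet's theorem, this gives $g_{\psi,\varphi}=0$ for $\psi\neq1$. It also gives $T_pg_{\rm cusp}=g_{\rm cusp}$ for all large $p$. If $g_{\rm cusp}$ were nonzero, some newform would have eigenvalue 1 at all large primes. Its two-dimensional Galois representation would then have trace 1 everywhere, by Chebotarev's theorem. This is impossible at the identity, so $g_{\rm cusp}=0$.

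What remains is a combination of the series

$$
\tfrac12L(1-k,\varphi)+\sum_{j\ge1}\varphi(j)\frac{j^{k-1}q^{lj}}{1-q^{lj}},\qquad\varphi\text{ even}.
$$

The Lambert coefficient of such a series is $l^{1-k}\varphi(j/l)$ if $l\mid j$, and zero otherwise. This function of $j$ is even and $L$-periodic. The constant term is half the value of its Dirichlet series at $1-k$, which is the stated Bernoulli sum.

Finally, let $k=2$. The terms with $\varphi\neq1$ vanish at $j=0$. The terms with $\varphi=1$ form a combination $\sum_l\gamma_lE_2(l\tau)$, whose Lambert coefficient at $j=0$ is $-24\sum_l\gamma_l/l$. This sum vanishes because the combination is modular. ∎
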